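# A short, self-contained proof of Lee's transference principle for Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved that the Ramsey number of a bounded degree graph is controlled, up to a factor $1+\xi$, by a weighted Ramsey number of any homomorphic image with small fibres. We give a short deterministic proof of the full theorem that quotes no outside result. The main step is a one-pass greedy embedding in which the candidate sets of the vertices in each block of constant size are kept exactly independent.

## 1. Introduction

The Ramsey number $r(G)$ is the least $N$ such that every red/blue colouring of the edges of $K_N$ contains a monochromatic copy of $G$.

Let $H$ be a graph with weights $w:V(H)\to[0,1]$, and write $w(S)=\sum_{v\in S}w(v)$. The *$\varepsilon$-stable Ramsey number* $\hat r_\varepsilon(H,w)$ is the least $k$ with the following property, or $\infty$ if there is no such $k$.

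> Let $F$ be $K_k$ or any $k$-vertex graph of minimum degree at least $(1-\varepsilon)k$. For every red/blue colouring of the edges of $F$, there is a homomorphism $g$ from $H$ to the red graph or to the blue graph with $w(g^{-1}(u))\le 1$ for all $u\in V(F)$.

We name $K_k$ explicitly only so that the property does not hold vacuously for $k<1/\varepsilon$. This convention is implicit in [10], where the resulting inequality $\hat r_\varepsilon(H,w)\ge w(V(H))$ is used.

**Theorem 1** (Lee [10, Theorem 1.4]). *For all $\Delta\ge1$ and $\xi,\varepsilon>0$ there are $\beta>0$ and $n_0$ such that the following holds. Let $G$ be a graph with $n\ge n_0$ vertices and maximum degree at most $\Delta$. Let $f$ be a homomorphism from $G$ to a graph $H$ with $|f^{-1}(v)|\le\beta n$ for all $v\in V(H)$, and put $w(v)=|f^{-1}(v)|/(\beta n)$. Then*
$$r(G)\le(1+\xi)\,\hat r_\varepsilon(H,w)\,\beta n .$$

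### Previous work

Chvátal, Rödl, Szemerédi and Trotter [3] proved that $r(G)\le c(\Delta)n$. Conlon, Fox and Sudakov [4] obtained $c(\Delta)\le 2^{O(\Delta\log\Delta)}$. Draganić and Sudakov [5] recently obtained $2^{O(\Delta)}$, matching the lower bound of Graham, Rödl and Ruciński [7]. These bounds do not give Theorem 1, where the coefficient of $n$ need not grow with $\Delta$.

The only proof of Theorem 1 that I know is Lee's, which generalises an argument of Allen, Brightwell and Skokan [2]. It has four ingredients.

1. Szemerédi's regularity lemma [11], with equal parts, each lying in few irregular pairs.
2. The regularity inheritance theorem of Gerke, Kohayakawa, Rödl and Steger [6]. It is applied to a random refinement to obtain exactly $\hat r_\varepsilon(H,w)$ parts.
3. The linear Ramsey bound of [4], which reduces to the case where this number of parts is bounded.
4. An almost spanning blow-up lemma whose regularity parameter does not depend on the number of parts. This is the main difficulty. Its proof [10, Section 4] analyses a random greedy algorithm with a queue and takes a union bound over exponentially many pairs of sets.

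The blow-up lemma of Komlós, Sárközy and Szemerédi [8] and its deterministic version [9] are stated with a regularity parameter that does depend on the number of parts. The much more general blow-up lemmas of Allen, Böttcher, Hàn, Kohayakawa and Person [1] avoid this dependence, but have long proofs.

### What is new

The contribution of this paper is the proof, which makes three simplifications.

* **Ingredient 4 is replaced by a one-page greedy argument** (Lemma 2). We split $V(G)$ into blocks of constant size and discard candidates so that the candidate sets within each block stay exactly independent. The product formula then shows that each block has few vertices at which the greedy rule gets stuck. Vertices are embedded in an arbitrary fixed order, with no random choices, queue or matching argument.
* **Ingredients 2 and 3 disappear.** We apply the definition of $\hat r_\varepsilon$ to arbitrary equal pieces of the parts, but embed into the parts themselves. The pieces need no regularity, and their number need not be bounded.
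* **Only a crude form of ingredient 1 is needed** (Lemma 3). Parts may have any sizes and may be paired with themselves. We include its short proof, which is Szemerédi's energy increment argument.

Several ideas are borrowed. The use of a coloured reduced graph follows [2, 3, 10], and greedy embedding with candidate sets goes back to [3]. Approximate pairwise independence of candidate sets is maintained in [9]. Reserving part of each cluster for troublesome vertices is a device from [1]. As in [10], the resulting $1/\beta$ is of tower type; we claim no quantitative improvement.

### Notation

The host graph $\Gamma$ may have loops, which an embedding never uses because it is injective. For nonempty vertex sets $U,W$, not necessarily disjoint, let $d(U,W)$ be the proportion of pairs in $U\times W$ that are adjacent in $\Gamma$. The pair $(U,W)$ is *$\eta$-dense* if
$$d(U',W')\ge \tfrac13\quad\text{for all } U'\subseteq U,\ W'\subseteq W \text{ with } |U'|\ge\eta|U|,\ |W'|\ge\eta|W|.$$

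## 2. The embedding lemma

**Lemma 2.** *Let $\Delta\ge1$ and $q\ge4$ be integers, and put $\gamma=1/q$. There are $\eta>0$ and a positive integer $Q$, depending only on $\Delta$ and $q$, such that the following holds. Let $V_1,\dots,V_t$ be disjoint nonempty vertex sets in a graph $\Gamma$, with sizes divisible by $Q$. Let $G$ be a graph of maximum degree at most $\Delta$, with a vertex partition $X_1,\dots,X_t$ (empty parts allowed). Suppose that*

* *$|X_i|\le(1-3\gamma)|V_i|$ for every $i$, and*
* *$(V_i,V_j)$ is $\eta$-dense whenever an edge of $G$ joins $X_i$ to $X_j$, where $i=j$ is allowed.*

*Then $\Gamma$ contains a copy of $G$.*

**Proof.** Put $p=3^{-\Delta}$, choose a positive integer $s$ with $(1-p)^s<\gamma$, and set
$$b=\frac{2s}{\gamma p},\qquad Q=b\,3^{\Delta b},\qquad \eta=\frac1{\Delta bQ}.$$
Note that $b$ and $\gamma b$ are integers. The *measure* of a set $S\subseteq V_i$ is $|S|/|V_i|$, and independence of subsets of $V_i$ refers to this probability measure. In each $V_i$ fix a *reserve* $R_i$ of measure $\gamma$.

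**Blocks.** Split each $X_i$ into $2|V_i|/b$ possibly empty *blocks* of size at most $b$, so that no two vertices of a block have a common neighbour in $G$. This can be done greedily. When a vertex is placed, at most $|V_i|/b$ blocks are full. It shares a neighbour with fewer than $\Delta^2\le Q/b\le|V_i|/b$ other vertices, so some block can take it.

**The invariant.** Order $V(G)$ arbitrarily. We choose the images $\varphi(x)$ in this order. Each $y\in X_i$ has a *candidate set* $C(y)$, initially $V_i$, from which its image will be chosen. Each time an earlier neighbour $x$ of $y$ is embedded, we shrink $C(y)$ to exactly one third of its size, keeping only neighbours of $\varphi(x)$. The set $C(y)$ changes at no other time. Its measure is therefore $3^{-a(y)}\ge p$, where $a(y)\le\Delta$ is the number of times it has shrunk so far. We maintain the following property.

> $(*)$ For each block $B\subseteq X_i$, the sets $R_i$ and $C(y)$, $y\in B$, are mutually independent.

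Here $y$ ranges over all of $B$, embedded or not. Initially $(*)$ is trivially true.

**Keeping the invariant.** Suppose it is the turn of $x\in X_i$. Let $y\in X_j$ be a later neighbour of $x$, and let $B$ be the block of $y$. The *cells* of $B$ are the nonempty regions of the Venn diagram in $V_j$ formed by $R_j$ and the sets $C(z)$, $z\in B$.

Put $a=\sum_{z\in B}a(z)$. Then $a\le\Delta b-1$, because $x$ is not yet counted in $a(y)$. By $(*)$, the measure of each cell is an integer multiple of $\gamma3^{-a}$, and hence of $3/Q$. So each cell has size divisible by $3$ and measure at least $1/Q\ge\eta$, and $B$ has at most $Q$ cells.

Call $v\in V_i$ *bad for $x$* if it has fewer than $|D|/3$ neighbours in some cell $D$ of the block of some later neighbour of $x$. This notion is fixed at the turn of $x$. By $\eta$-density, each cell is responsible for fewer than $\eta|V_i|$ bad vertices. Hence
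$$\text{the vertices bad for $x$ have measure at most } \Delta Q\eta=1/b. \tag{1}$$

Suppose we choose an image $\varphi(x)$ that is not bad for $x$. For each later neighbour $y$ of $x$, shrink $C(y)$ by keeping exactly one third of each cell of the block of $y$ that lies inside $C(y)$, using only neighbours of $\varphi(x)$.

This preserves $(*)$. The neighbours of $x$ lie in different blocks, so at most one set $C(y)$ changes in each block. The intersection of $C(y)$ with any collection of the other sets in $(*)$ is a union of cells. Its measure is therefore divided by exactly $3$, as is the measure of $C(y)$.

**Choosing the image.** It remains to find an unused vertex of $C(x)$ that is not bad for $x$. If there is one outside $R_i$, take it. Otherwise call $x$ *stuck*.

We claim that no block ever contains $s$ stuck vertices. Suppose that $x_1,\dots,x_s$ are stuck vertices of one block in $X_i$. Their candidate sets have not changed since their turns. So every vertex of $C(x_1)\cup\dots\cup C(x_s)$ is already used, lies in $R_i$, or is bad for one of $x_1,\dots,x_s$. By (1), this union has measure at most
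$$(1-3\gamma)+\gamma+s/b\le1-\gamma .$$
But by $(*)$ its measure is at least $1-(1-p)^s>1-\gamma$. This contradiction proves the claim.

Now let $x\in X_i$ be stuck. Only stuck vertices are embedded in $R_i$, and $X_i$ has $2|V_i|/b$ blocks. So the used part of $R_i$ has measure at most $2(s-1)/b$. By $(*)$, the measure of $C(x)\cap R_i$ is at least
$$p\gamma=\frac{2s}{b}>\frac{2(s-1)}b+\frac1b .$$
By (1), $C(x)\cap R_i$ contains an unused vertex that is not bad for $x$. Take it as $\varphi(x)$.

Thus every vertex receives an image, and $\varphi$ is injective. If $xy\in E(G)$ and $x$ precedes $y$, then $\varphi(y)\in C(y)$ is adjacent to $\varphi(x)$. So $\varphi$ is an embedding. ∎

## 3. A crude partition

Given a red/blue colouring of $K_N$, add a red loop at each vertex, so that every ordered pair of vertices has a colour. Call a pair of vertex sets *$\theta$-good* if it is $\theta$-dense in the red graph or in the blue graph.

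**Lemma 3.** *For every $\theta>0$ there is $T$ such that every red/blue coloured $K_N$ has a vertex partition $\mathcal P$ into at most $T$ parts with*
$$\sum_{(U,W)\in\mathcal P^2\text{ not $\theta$-good}}|U||W|\le\theta N^2. \tag{2}$$

**Proof.** Let $V=V(K_N)$, and let $d$ denote red density. For a partition $\mathcal P$ of $V$, let $h_{\mathcal P}:V^2\to[0,1]$ equal $d(U,W)$ on $U\times W$, for all $U,W\in\mathcal P$. Write $\|h\|^2$ for the average of $h^2$ over $V^2$.

Start with $\mathcal P=\{V\}$, and refine as follows while (2) fails. For each pair $(U,W)\in\mathcal P^2$ that is not $\theta$-good, take a colour of density at least $1/2$ on $U\times W$. This colour has density less than $1/3$ on some $U'\times W'\subseteq U\times W$ of size at least $\theta^2|U||W|$. Thus $|d(U',W')-d(U,W)|>1/6$.

Cut the parts along all these sets $U'$ and $W'$. This gives a refinement $\mathcal P'$ with at most $|\mathcal P|4^{|\mathcal P|}$ parts. The function $h_{\mathcal P'}-h_{\mathcal P}$ has average zero on each product of parts of $\mathcal P$, so it is orthogonal to $h_{\mathcal P}$. On each of the disjoint rectangles $U'\times W'$ its average is $d(U',W')-d(U,W)$. By Cauchy–Schwarz and the failure of (2),
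$$\|h_{\mathcal P'}\|^2-\|h_{\mathcal P}\|^2=\|h_{\mathcal P'}-h_{\mathcal P}\|^2\ge\sum_{(U,W)\text{ not $\theta$-good}}\frac{\theta^2|U||W|}{36N^2}>\frac{\theta^3}{36}.$$
Since $0\le\|h_{\mathcal P}\|^2\le1$, the process stops within $36/\theta^3$ steps. The final number of parts is therefore bounded in terms of $\theta$. ∎

## 4. Proof of Theorem 1

**Constants.** Choose an integer $q\ge4$ such that $\gamma=1/q$ satisfies
$$\frac{1+2\gamma}{1-3\gamma}<1+\xi.$$
Take $\eta$ and $Q$ from Lemma 2. Put $\theta=\min\{\eta/2,\ \varepsilon\gamma/8\}$, take $T$ from Lemma 3, and let
$$\beta=\min\{\gamma/T,\ \varepsilon/2\}.$$
Let $M$ be the least multiple of $qQ$ with $(1-3\gamma)M\ge\beta n$. Since $M<\beta n/(1-3\gamma)+qQ$, there is $n_0=n_0(\Delta,\xi,\varepsilon)$ such that $(1+2\gamma)M\le(1+\xi)\beta n$ for all $n\ge n_0$.

Let $G,H,f,w$ be as in the theorem. We may assume that $k=\hat r_\varepsilon(H,w)$ is finite. Since $k\ge w(V(H))=1/\beta$, we have
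$$T\le\gamma k\qquad\text{and}\qquad 1\le\varepsilon k/2 .$$
The integer $N=(1+2\gamma)kM$ is at most $(1+\xi)k\beta n$. It therefore suffices to find a monochromatic copy of $G$ in an arbitrary red/blue colouring of $K_N$.

**A coloured graph on $k$ vertices.** Take the partition given by Lemma 3. Cut each part arbitrarily into *bins* of size $M$, leaving fewer than $M$ of its vertices over. There are at least $N/M-T\ge(1+\gamma)k$ bins.

Say that two bins *clash* if the parts containing them, which may coincide, do not form a $\theta$-good pair. By (2), the number of ordered clashing pairs is at most
$$\theta N^2/M^2\le4\theta k^2\le\varepsilon\gamma k^2/2 .$$
Hence at most $\gamma k$ bins clash with more than $\varepsilon k/2$ bins. Choose $k$ of the other bins as the vertices of a graph $F$. Join two distinct chosen bins if they do not clash, and give the edge a colour in which the corresponding pair of parts is $\theta$-dense. The minimum degree of $F$ is at least $k-1-\varepsilon k/2\ge(1-\varepsilon)k$.

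By the definition of $k$, there is a homomorphism $g$ from $H$ to one colour class of $F$, say the red one, with $w(g^{-1}(u))\le1$ for every $u\in V(F)$. So $g\circ f$ is a homomorphism from $G$ to the red graph of $F$ that sends at most $\beta n\le(1-3\gamma)M$ vertices to each bin.

**The embedding.** Let $P_1,\dots,P_t$ be the parts that contain a bin. Let $V_i$ be the union of all bins in $P_i$, and let $X_i$ be the set of vertices of $G$ that $g\circ f$ sends to these bins. Then $Q$ divides $|V_i|$, and $|X_i|\le(1-3\gamma)|V_i|$.

If an edge of $G$ joins $X_i$ to $X_j$, then $(P_i,P_j)$ is $\theta$-dense in red. Since $|V_i|\ge|P_i|/2$, $|V_j|\ge|P_j|/2$ and $\theta\le\eta/2$, the pair $(V_i,V_j)$ is $\eta$-dense in red. Lemma 2 now gives a red copy of $G$. ∎
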